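\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\sing}{{\rm sing}}

\begin{document}

\title{Smoothing Fano Fourfolds with Isolated Complete Intersection Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
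\maketitle

\begin{abstract}
Let $X$ be a Fano $4$-fold with isolated log-canonical complete intersection singularities. We prove that $X$ is smoothable if no singular point lies on a surface which is contained in the anti-canonical base locus or is mapped to a point by the anti-canonical map. A weaker local condition is in fact enough. The singularities may be $1$-rational and may be base points of $|-K_X|.$ For ordinary double points the proof rests on a parity argument for flops of anti-canonical divisors. Under this condition the results extend Namikawa's smoothing theorem for Fano $3$-folds to dimension $4$ and remove the singularities which remain in the theorems of Friedman--Laza and Tenie.
\end{abstract}

\section{Introduction}
An isolated complete intersection singularity can always be smoothed locally. Whether the local smoothings are induced by a deformation of a given compact variety is a global question. For Fano $3$-folds the answer is as follows; the case of ordinary double points is due to Friedman \cite{Fr}.
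\begin{thm}[Namikawa \cite{Nam}]\label{thm: Nam}
Every Fano $3$-fold with Gorenstein terminal singularities is smoothable. \qed
\end{thm}

Friedman and Laza \cite{FL} took up the problem in higher dimensions, and Tenie has removed several of their hypotheses. From now on a {\it Fano $n$-fold} is a normal complex projective variety of dimension $n\ge3,$ with isolated log-canonical complete intersection singularities, whose anti-canonical sheaf is ample.
\begin{thm}[Tenie {\cite[Theorems 1.5 and 1.7]{Ten}}]\label{thm: Ten}
Let $X$ be a Fano $n$-fold. Then its Kuranishi space $\Def(X)$ is non-singular, and $X$ has arbitrarily small deformations whose singularities are $1$-rational. \qed
\end{thm}
For $n=3$ a $1$-rational complete intersection point is non-singular, so Theorem \ref{thm: Ten} contains Theorem \ref{thm: Nam}. For $n=4$ the $1$-rational singular points are the simple ($ADE$) hypersurface singularities; see Lemma \ref{lem: simple}. These results therefore leave open whether a Fano $4$-fold is smoothable, even if it has a single ordinary double point.

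We solve this problem under one condition on the anti-canonical system near the singular points. We write $L=\omega_X^{-1}.$ The zero scheme of $s\in H^0(X,L)$ is denoted by $D_s,$ and the base scheme of a linear subspace $V\subseteq H^0(X,L)$ by $\Bs V.$
\begin{dfn}\label{dfn: deg}
Let $X$ be a Fano $4$-fold. We call $V\subseteq H^0(X,L)$ {\it degenerate at $x\in X$} if both of the following hold:
\begin{itemize}
\item[\bf(i)] $\Bs V$ has embedding dimension $\ge3$ along some surface through $x;$
\item[\bf(ii)] for every $s\in V$ the scheme $D_s$ has embedding dimension $\ge4$ along some curve through $x.$
\end{itemize}
\end{dfn}
Thus (i) says that $\Bs V$ contains a divisor through $x$ or is non-reduced along a surface through $x.$ Condition (ii) says that every member of $V$ has a non-isolated singularity at $x.$ The condition we impose at a singular point $x$ is that
\begin{equation}\label{star}
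\text{no subspace of $H^0(X,L)$ of codimension $\le1$ is degenerate at $x.$}
\end{equation}

\begin{thm}\label{thm: main}
Let $X$ be a Fano $4$-fold. Then $X$ has arbitrarily small deformations whose singular points are all simple and all violate \eqref{star}. If every singular point of $X$ satisfies \eqref{star} then $X$ is smoothable.
\end{thm}
\begin{cor}\label{cor: main}
Let $X$ be a Fano $4$-fold. Suppose that no irreducible surface through a singular point is contained in the base locus of $|L|$ or is mapped to a point by the rational map of $|L|.$ Then $X$ is smoothable.
\end{cor}
\begin{proof}
If $V$ has codimension $\le1$ then all sections of $L$ are proportional on $\Bs V.$ So $\Bs V$ contains no surface through a singular point, and \eqref{star} holds.
\end{proof}

The corollary applies if $L$ is globally generated, but it allows the singular points to be base points. This does happen. Let $X\subset\PP(1,1,1,1,2,2,3)$ be a general complete intersection of degrees $4$ and $6$ whose first equation is of the form $y_1^2+y_2q(x_1,\dots,x_4)+f(x_1,\dots,x_4)=0,$ with $\deg x_i=1$ and $\deg y_i=2.$ Then the only base point of $|L|$ is an ordinary double point.

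\begin{rmk}
We do not prove that every Fano $4$-fold is smoothable. Our arguments do not reach the points at which \eqref{star} fails, and we do not know whether the condition can be dropped.
\end{rmk}

Theorem \ref{thm: main} is deduced from a statement about first-order deformations. For a hypersurface singularity $x\in X$ the module $T^1_x=\Ext^1(\Om^1_{X,x},\cO_{X,x})$ is cyclic. We call $x$ {\it obstructed} if the image of $\Ext^1(\Om^1_X,\cO_X)\to T^1_x$ contains no generator.
\begin{thm}\label{thm: first}
Let $X$ be a Fano $4$-fold and $x\in X$ a simple singularity satisfying \eqref{star}. Then $x$ is not obstructed.
\end{thm}
The most delicate case of it holds without \eqref{star}:
\begin{thm}\label{thm: parity}
Let $X$ be a Fano $4$-fold and $x\in X$ an ordinary double point. Suppose that two anti-canonical divisors meet in a scheme which has at $x$ a surface singularity of type $A_1.$ Then $x$ is not obstructed.
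\end{thm}

The idea is as follows. If $x$ is obstructed then by duality there is a class in $H^2(X\sm X^\sing,\Om^1_X\otimes\omega_X)$ which is non-trivial at $x$ and at no other singular point. In terms of the weights of $x$ it has a pole of order $1/h,$ where $h$ is the Coxeter number. This pole is what prevents a direct use of Akizuki--Nakano vanishing. If enough sections of $L$ vanish at $x$ to order greater than $1/h,$ we absorb the pole in a $\Q$-divisor. The device is borrowed from the Kawamata--Viehweg approach to base-point freeness. Anti-canonical divisors with isolated singularities were used to deform $\Q$-Fano $3$-folds by Sano \cite{San}.

In the remaining case an anti-canonical divisor $D$ has an ordinary double point at $x,$ and the obstruction is topological, as in the criteria of Friedman \cite{Fr} and Rollenske--Thomas \cite{RT} for Calabi--Yau varieties. A period integral removes it if $x$ is not a base point. In the situation of Theorem \ref{thm: parity} it would give a line bundle on $D\sm\{x\}$ which is carried to its inverse by a monodromy exchanging the two small resolutions of $D.$ We show that the Euler characteristic of such a line bundle would be $1/2.$

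In \S\ref{sect: simple} we collect the local facts about simple singularities. In \S\ref{sect: obs} we turn an obstructed point into a non-zero cohomology group on a resolution. In \S\ref{sect: weight} we treat the sections of order greater than $1/h,$ and in \S\ref{sect: nodal} those of order exactly $1/h.$ Theorems \ref{thm: parity}, \ref{thm: first} and \ref{thm: main} are proved in \S\ref{sect: parity}, \S\ref{sect: first} and \S\ref{sect: main} respectively. We work in the analytic topology and refer to \cite{BS} for duality and local cohomology.

\section{Simple Singularities}\label{sect: simple}
A {\it simple singularity} of dimension $4$ is a germ $(X,x)\subset(\C^5,0)$ defined by $g=x_1x_2+g_0(x_3,x_4,x_5),$ where $g_0$ is the usual equation of a Du Val singularity. We denote its Coxeter number by $h.$ For type $A_{h-1}$ we take $g_0=x_3x_4+x_5^h.$

\begin{lem}\label{lem: simple}
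An isolated complete intersection singularity of dimension $4$ is $1$-rational if and only if it is simple.
\end{lem}
\begin{proof}
Let $N\ge5$ be the embedding dimension and $\tilde\alpha$ the minimal exponent of the germ in $\C^N.$ By \cite{CDM} the germ is $1$-rational if and only if $\tilde\alpha>1+(N-4).$ As the equations have multiplicity $\ge2$ we have $\tilde\alpha\le N/2$ by \cite{CDMO}. So $1$-rational means that $N=5$ and $\tilde\alpha>2.$ A simple singularity has $\tilde\alpha=2+1/h.$ Any other hypersurface singularity deforms to a suspension of a simple elliptic singularity \cite{AGV,Sai}. The latter has $\tilde\alpha=2,$ so by semi-continuity the former has $\tilde\alpha\le2.$
\end{proof}

\begin{dfn}
By {\it weights} for a simple singularity we mean positive rational numbers $w_1,\dots,w_5$ for which $g$ is homogeneous of weight $1.$ For $f\in\cO_{X,x}$ we write $v(f)\ge b$ if $f$ is represented by a power series whose monomials all have weight $\ge b,$ and we define $v(f)>b$ likewise. The same notation is used for sections of a line bundle.
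\end{dfn}
The weights are not unique, but we always have $w_1+\dots+w_5=2+1/h.$ We denote by $\m\subset\cO_{X,x}$ the maximal ideal and by $B$ the intersection of $X$ with a small ball about $x.$

\begin{lem}\label{lem: socle}
The elements of $H^3_x(\Om^1_X)=H^2(B\sm\{x\},\Om^1_X)$ annihilated by $\m$ form a line. For any choice of weights it has a generator $\eta_0$ which is represented on the cover $\{x_i\ne0\}$ by a \v{C}ech cocycle $(\eta_{ijk})$ of algebraic $1$-forms, homogeneous of weight $-1/h.$
\end{lem}
\begin{proof}
By local duality $H^3_x(\Om^1_X)$ is dual to the cyclic module $T^1_x,$ which gives the first claim. Put $R=\C[x_1,\dots,x_5]/(g).$ The exact sequence $0\to R\,dg\to\bigoplus R\,dx_i\to\Om^1_R\to0$ identifies $H^3_x(\Om^1_X)$ with the set of elements of $H^4_\m(R)\,dg$ annihilated by the partial derivatives of $g.$ This set contains the socle of $H^4_\m(R)\,dg.$ The socle of $H^4_\m(R)$ has weight $1-\sum w_i=-1-1/h$ and $dg$ has weight $1.$ As the algebraic \v{C}ech complex is graded, the second claim follows.
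\end{proof}

\begin{dfn}\label{dfn: adapted}
Let $X$ be a Fano $4$-fold and $x\in X$ a simple singularity with weights $w_i.$ Fix a positive integer $k$ with every $k/w_i$ an integer, and let $\mathfrak a\subset\cO_X$ be the ideal co-supported at $x$ and generated there by the $x_i^{k/w_i}.$ Let $V\subseteq H^0(X,L)$ be a non-zero subspace. Blow up $\Bs V$ and $\mathfrak a,$ and then blow up further so as to get a morphism $\pi:Y\to X$ with $Y$ non-singular and with
\[E:=\pi^{-1}(\Bs V\cup X^\sing)_{\rm red}\]
a simple normal crossing divisor. In the last step we leave unchanged the open set on which the variety is non-singular and this inverse image is a non-singular (possibly empty) divisor. We call $(Y,E)$ a {\it resolution adapted to $V.$} The fibre $E_x:=\pi^{-1}(x)_{\rm red}$ is a union of components of $E.$ For each component $P$ of it we put
\[\lambda(P):=\min_i\frac{\ord_Px_i}{w_i}.\]
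\end{dfn}
It is immediate from the definitions that
\begin{equation}\label{ord}
v(f)\ge b\text{ implies }\ord_Pf\ge b\lambda(P).
\end{equation}

\begin{lem}\label{lem: extend}
Let $A$ be an integral divisor supported on $E.$ Suppose that
\begin{equation}\label{A}\parbox{10cm}{
the coefficient of $A$ is $\ge\lfloor\lambda(P)/h\rfloor$ along every component $P$ of $E_x,$ and is $\ge0$ along every component of $E$ which does not lie over $X^\sing.$
}\end{equation}
Then the pull-back of $\eta_0$ to $\pi^{-1}(B\sm\{x\})$ extends to $H^2(\pi^{-1}(B),\Om^1_Y(\log E)(A)).$
\end{lem}
\begin{proof}
Let $Y_i\subseteq\pi^{-1}(B)$ be the open set on which $x_i^{k/w_i}$ generates the invertible ideal $\mathfrak a\cO_Y.$ These sets cover $\pi^{-1}(B),$ and $Y_i\sm E_x$ is the inverse image of $\{x_i\ne0\}.$ Let $I$ be a set of three indices and put $Y_I=\bigcap_{i\in I}Y_i.$ It is enough to show that $\pi^*\eta_I$ is a section of $\Om^1_Y(\log E)(A)$ on $Y_I.$ This is clear outside $E_x.$ As the sheaf is locally free, it remains to check it at a general point of each component $P$ of $E_x$ which meets $Y_I.$

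The form $\eta_I$ is a linear combination of forms $x^\beta dx_j/x_j$ with $\sum\beta_lw_l=-1/h$ and with $\beta_l\ge0$ for $l\notin I.$ We have $\ord_Px_l\ge\lambda(P)w_l$ for every $l,$ with equality for $l\in I.$ So the integer $\ord_Px^\beta$ is $\ge-\lambda(P)/h,$ and hence $\ge-\lfloor\lambda(P)/h\rfloor.$ Since $dx_j/x_j$ has at most a logarithmic pole along $P,$ the lemma follows.
\end{proof}

\section{Obstruction Classes}\label{sect: obs}
In \S\ref{sect: obs}--\S\ref{sect: first} we fix a Fano $4$-fold $X$ and a simple singularity $x\in X,$ and we put $U=X\sm X^\sing.$ We trivialize $L$ on $B.$

\begin{lem}\label{lem: eta}
If $x$ is obstructed then there exists $\eta\in H^2(U,\Om^1_X\otimes\omega_X)$ which restricts to $\eta_0$ on $B\sm\{x\}$ and to zero on a punctured neighbourhood of every other singular point.
\end{lem}
\begin{proof}
Consider the exact sequence
\[H^2(U,\Om^1_X\otimes\omega_X)\to\bigoplus_{y\in X^\sing}H^3_y(\Om^1_X\otimes\omega_X)\to H^3(X,\Om^1_X\otimes\omega_X).\]
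By Serre duality and local duality the second map is the transpose of the restriction map $\Ext^1(\Om^1_X,\cO_X)\to\bigoplus_yT^1_y.$ As a linear function on $T^1_x$ the class $\eta_0$ has kernel $\m T^1_x.$ If $x$ is obstructed it therefore vanishes on the image of $\Ext^1(\Om^1_X,\cO_X).$ So the element with component $\eta_0$ at $x$ and $0$ elsewhere lies in the image of the first map.
\end{proof}

\begin{prop}\label{prop: nonzero}
Let $V\subseteq H^0(X,L)$ be a non-zero subspace with $x\in\Bs V.$ Suppose that one of the following holds:
\begin{itemize}
\item[\bf(a)] $V=\C s$ and $D_s$ is non-singular on $B\sm\{x\};$
\item[\bf(b)] there is a closed analytic subset $Z\subset B$ of dimension $\le1,$ containing $x,$ such that on $B\sm Z$ the scheme $\Bs V$ is a non-singular surface or is empty.
\end{itemize}
In case {\rm(a)} put $Z=\{x\}.$ Let $(Y,E)$ be a resolution adapted to $V$ and let $A$ be a divisor as in Lemma \ref{lem: extend} which is zero over $B\sm Z.$ If $x$ is obstructed then
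\[H^2(Y,\Om^1_Y(\log E)(A)\otimes\pi^*\omega_X)\ne0.\]
\end{prop}
\begin{proof}
Put $\mathcal G=\Om^1_Y(\log E)(A)\otimes\pi^*\omega_X.$ As $A$ is effective over $U,$ the class $\eta$ of Lemma \ref{lem: eta} pulls back to $H^2(\pi^{-1}(U),\mathcal G).$ Near $x$ the pull-back extends across $E_x,$ by Lemma \ref{lem: extend}. Over a punctured neighbourhood of any other singular point it is zero. By the Mayer--Vietoris sequence it extends to $H^2(Y,\mathcal G).$ We show that it is non-zero over $B\sm Z.$

In case (a) the morphism $\pi$ is an isomorphism over $B\sm\{x\},$ and $\mathcal G=\Om^1_X(\log D_s)$ there. The residue sequence gives an exact sequence
\[H^1(D_s\cap B\sm\{x\},\cO_{D_s})\to H^2(B\sm\{x\},\Om^1_X)\to H^2(B\sm\{x\},\Om^1_X(\log D_s)).\]
The first term is $H^2_x(\cO_{D_s}),$ which vanishes because $D_s$ has depth $3.$ So the image of $\eta_0$ is non-zero.

In case (b) the set $Z\sm\{x\}$ has codimension $\ge3$ in the manifold $B\sm\{x\}.$ So $H^2(B\sm\{x\},\Om^1_X)\to H^2(B\sm Z,\Om^1_X)$ is injective. Over $B\sm Z$ the morphism $\pi$ is the blow-up of a non-singular surface (possibly empty), $E$ is its exceptional divisor and $\mathcal G=\Om^1_Y(\log E).$ The cokernel of $\pi^*\Om^1_X\to\Om^1_Y(\log E)$ is there a vector bundle on $E$ whose restriction to each fibre $\PP^1$ is $\cO(-1)^{\oplus2}.$ So $R\pi_*\mathcal G=\Om^1_X$ on $B\sm Z,$ and again the image of $\eta_0$ is non-zero.
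\end{proof}

\section{Sections of Large Weight}\label{sect: weight}
We use the following version of the Akizuki--Nakano theorem, which goes back to the work of Esnault and Viehweg \cite{EV}.
\begin{thm}[Arapura--Matsuki--Patel--W{\l}odarczyk \cite{AMPW}]\label{thm: van}
Let $Y$ be a projective manifold, $E\subset Y$ a simple normal crossing divisor, and $N$ an ample $\Q$-divisor whose fractional part is supported on $E.$ Then $H^q(Y,\Om^p_Y(\log E)(-\lceil N\rceil))=0$ for $p+q<\dim Y.$ \qed
\end{thm}

\begin{prop}\label{prop: weight}
Let $V\subseteq H^0(X,L)$ be a subspace which is not degenerate at $x.$ Suppose that for some choice of weights every $s\in V$ has $v(s)>1/h.$ Then $x$ is not obstructed.
\end{prop}
\begin{proof}
We have $V\ne0$ and $x\in\Bs V.$ If condition (ii) of Definition \ref{dfn: deg} fails for $s\in V,$ we replace $V$ by $\C s.$ After shrinking $B$ we are then in case (a) of Proposition \ref{prop: nonzero}.

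If condition (i) fails then, after shrinking $B,$ the points of $B$ at which $\Bs V$ has embedding dimension $\ge3$ form a set of dimension $\le1.$ Let $Z$ be the union of this set, of $x$ and of the components of $B\cap\Bs V$ of dimension $\le1.$ At the other points of $B\cap\Bs V$ the dimension and the embedding dimension are both $2.$ So we are in case (b).

Let $(Y,E)$ be a resolution adapted to $V$ and let $F$ be the divisor defined on $Y$ by the ideal of $\Bs V.$ Then $\pi^*L-F$ is globally generated. There is also an effective divisor $G$ supported on $E$ with $-G$ relatively ample. Choose a positive rational number $c<1$ such that every $s\in V$ has $v(s)\ge1/(ch).$ For a small rational number $\epsilon>0$ put $\Delta=cF+\epsilon G.$ Then
\[N:=\pi^*L-\Delta=c(\pi^*L-F)+\bigl((1-c)\pi^*L-\epsilon G\bigr)\]
is ample. With $A=\lfloor\Delta\rfloor$ Theorem \ref{thm: van} gives $H^2(Y,\Om^1_Y(\log E)(A)\otimes\pi^*\omega_X)=0.$

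By \eqref{ord} the coefficient of $cF$ along a component $P$ of $E_x$ is $\ge\lambda(P)/h.$ So $A$ satisfies \eqref{A}. Over $B\sm Z$ the divisor $F$ is reduced, so $A$ is zero there if $\epsilon$ is small. By Proposition \ref{prop: nonzero} the point $x$ is not obstructed.
\end{proof}

\section{Nodal Anti-Canonical Divisors}\label{sect: nodal}
In this section $D=D_s$ is an anti-canonical divisor with an ordinary double point at $x.$ Nothing is assumed about $D$ away from $x;$ it may be reducible or non-reduced. By the Morse lemma with a parameter we can choose the coordinates so that
\begin{equation}\label{coord}
g=x_1x_2+x_3x_4+x_5^h\quad\text{and}\quad D\cap B=\{x_5=0\}.
\end{equation}
We write $X^*=X\sm\{x\}$ and $D^*=D\sm\{x\},$ and denote by $\Lambda_D\subset\Lambda_X$ the links of $D$ and $X$ at $x.$

\begin{lem}\label{lem: Lef}
There is an exact sequence
\begin{equation}\label{MV}
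0\to H^3(X^*,D^*;\Z)\to H^3(\Lambda_X,\Lambda_D;\Z)\to H^4(X,D;\Z)
\end{equation}
whose last term is torsion-free.
\end{lem}
\begin{proof}
The variety $X\sm D$ is affine and a local complete intersection. So for every field $\mathbb F$ the constant sheaf $\mathbb F[4]$ on it is perverse, and by Artin's vanishing theorem $H^i(X,D;\mathbb F)=H^i_c(X\sm D,\mathbb F)=0$ for $i\le3;$ see \cite[Chapter 5]{Dim}. It follows that $H^3(X,D;\Z)=0$ and that $H^4(X,D;\Z)$ is torsion-free. As $B$ and $D\cap B$ are contractible, \eqref{MV} is part of the Mayer--Vietoris sequence of $X=X^*\cup B.$
\end{proof}

\begin{prop}\label{prop: top}
If $x$ is obstructed then $H^3(X^*,D^*;\C)\ne0.$
\end{prop}
\begin{proof}
Take the weights $(\frac12,\frac12,\frac12,\frac12,\frac1h)$ in the coordinates \eqref{coord}, so that $v(s)\ge1/h.$ Let $(Y,E)$ be a resolution adapted to $\C s$ and write $E=E_x+E'.$ The divisor $A=\pi^*D-E'$ is zero over $B\sm\{x\}$ and is effective over $U.$ By \eqref{ord} it satisfies \eqref{A}. Since $\omega_X\cong\cO_X(-D),$ Proposition \ref{prop: nonzero} gives
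\[H^2(Y,\Om^1_Y(\log E)(-E'))\ne0.\]
The spectral sequence
\[E_1^{pq}=H^q(Y,\Om^p_Y(\log E)(-E'))\Rightarrow H^{p+q}(Y\sm E_x,E'\sm E_x;\C)\]
degenerates at $E_1;$ see \cite[\S10]{EV}. So the right-hand side is non-zero in degree $3.$ As $\pi$ is proper and is an isomorphism over $U\sm D,$ this group is $H^3(X^*,(D\cup X^\sing)\sm\{x\};\C).$ Omitting the finitely many points of $X^\sing\sm D$ from the subspace does not change $H^3.$
\end{proof}

\begin{cor}\label{cor: base}
If $x$ is obstructed then it is a base point of $|L|.$
\end{cor}
\begin{proof}
We have $H^4(X,D;\C)=H^4_c(U\sm D,\C).$ By Poincar\'e duality the last map of \eqref{MV}, tensored with $\C,$ is therefore the map $H_4(B\sm D,\C)\to H_4(U\sm D,\C)$ induced by the inclusion. By Proposition \ref{prop: top} it is not injective.

The function $x_5$ makes $B\sm D$ homotopy equivalent to a bundle over a circle. Its fibre is the Milnor fibre of $x_1x_2+x_3x_4,$ and the monodromy preserves the class of the vanishing sphere $S^3.$ So $H_4(B\sm D,\C)$ is spanned by the cycle $\Gamma$ swept out by these spheres. Hence $\Gamma$ is homologous to zero in $U\sm D.$

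Suppose that some $s'\in H^0(X,L)$ is non-zero at $x.$ Then $\varphi=(s')^h/s^{h+1}$ is a holomorphic $4$-form on $U\sm D.$ Near $x$ we have
\[\varphi=u\,\frac{dx_5}{x_5^{h+1}}\wedge\theta,\qquad\theta=\frac{dx_1\wedge\dots\wedge dx_4}{d(x_1x_2+x_3x_4)},\]
where $u$ is a unit. The integral of $u\theta$ over the vanishing sphere in $\{x_1x_2+x_3x_4=-x_5^h\}$ is a holomorphic function of $x_5$ of the form $\kappa\,u(x)\,x_5^h+O(x_5^{h+1}),$ with $\kappa\ne0.$ So $\int_\Gamma\varphi=\pm2\pi i\kappa\,u(x)\ne0,$ which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm: parity}}\label{sect: parity}
In this section $x$ is an ordinary double point of $X.$ We denote by $V_x\subseteq H^0(X,L)$ the space of sections vanishing at $x.$ The quadratic form dual to $g$ is defined on $\m/\m^2,$ and by taking linear parts we get a quadratic form $Q$ on $V_x.$ The divisor $D_s$ has an ordinary double point at $x$ if and only if $Q(s)\ne0.$ The hypothesis of Theorem \ref{thm: parity} means that $Q$ is non-degenerate on some plane; that is, $Q$ has rank $\ge2.$

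Let $D=D_s$ with $Q(s)\ne0,$ and let $D^+\to D$ and $D^-\to D$ be the two small resolutions of the point $x.$ They are Gorenstein with trivial dualizing sheaf. By the Kodaira vanishing theorem for log-canonical varieties \cite{Fuj} we have $H^i(X,\cO_X)=0$ for $i>0.$ With Serre duality this gives
\begin{equation}\label{HO}
H^i(D^\pm,\cO_{D^\pm})=H^i(D,\cO_D)=0\quad\text{for }i=1,2.
\end{equation}
The exceptional curves lie in the non-singular locus and have real codimension $4.$ So
\[\operatorname{Pic}D^\pm=H^2(D^\pm,\Z)=H^2(D^*,\Z).\]
For $M\in H^2(D^*,\Z)$ we denote by $\deg M$ its degree on the exceptional curve of $D^+.$ This is its image in $H^2(\Lambda_D,\Z)\cong\Z.$ Its degree on the exceptional curve of $D^-$ is $-\deg M.$ If $\deg M\ne0$ for some $M$ then both $D^+$ and $D^-$ are projective.

\begin{lem}\label{lem: flop}
If $\deg M=2$ then $\chi(D^+,M)+\chi(D^-,-M)=1.$
\end{lem}
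\begin{proof}
The line bundles defined by $M$ on $D^+$ and on $D^-$ have the same direct image on $D,$ namely the direct image of their common restriction to $D^*.$ A neighbourhood of either exceptional curve is a neighbourhood of the zero section of $\cO(-1)^{\oplus2}\to\PP^1.$ So the first direct image of a line bundle of degree $d$ has length $\sum_{j\ge0}(j+1)h^1(\PP^1,\cO(d+j)).$ This is $0$ for $d=2$ and $1$ for $d=-2.$ Hence $\chi(D^+,M)=\chi(D^-,M)+1.$ By Serre duality $\chi(D^-,M)=-\chi(D^-,-M).$
\end{proof}

Theorem \ref{thm: parity} is equivalent to the following statement.
\begin{thm}\label{thm: parity again}
If $x$ is obstructed then $Q$ has rank $\le1.$
\end{thm}
\begin{proof}
Suppose that $x$ is obstructed and that $Q$ has rank $\ge2.$ By Verdier's theorem \cite{Ver} there is a dense Zariski open subset $V^\circ\subseteq\{Q\ne0\}\subset V_x$ over which the family of triples $(X,D_s,x)$ is topologically locally trivial. As the hypersurface $\{Q=0\}$ is reduced, there is a loop in $V^\circ$ along which $Q$ has winding number $1.$ Let $s$ be its base point and put $D=D_s.$ We denote by $\psi$ its monodromy on the cohomology groups below.

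On the cohomology of $X^*,$ with any coefficients, $\psi$ is the identity. The projectivized tangent cone of $D_s$ at $x$ is a quadric surface with discriminant $Q(s),$ up to a constant factor and a square. So the loop exchanges the two rulings, and $\psi=-1$ on $H^2(\Lambda_D,\Z).$

We first construct a class $M\in H^2(D^*,\Z)$ with
\begin{equation}\label{M}
\deg M=2\quad\text{and}\quad2(M+\psi M)=0.
\end{equation}
The link $\Lambda_X$ is the Stiefel manifold of $2$-frames in $\R^5,$ which has $H^2(\Lambda_X,\Z)=H^3(\Lambda_X,\Z)=0.$ So $H^3(\Lambda_X,\Lambda_D;\Z)\cong H^2(\Lambda_D,\Z)\cong\Z.$ By Proposition \ref{prop: top} the last map of \eqref{MV} is not injective. As its target is torsion-free, it is zero. Hence
\[H^3(X^*,D^*;\Z)\cong H^2(\Lambda_D,\Z)\cong\Z,\]
and $\psi=-1$ on this group. Under this isomorphism the connecting map $H^2(D^*,\Z)\to H^3(X^*,D^*;\Z)$ is the map $\deg.$

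Let $\gamma$ be an integral cocycle on $X^*$ which vanishes on $D^*$ and represents $1\in H^3(X^*,D^*;\Z).$ Its class in $H^3(X^*,\Z)$ is both fixed and negated by $\psi.$ So $2\gamma$ is the coboundary of an integral cochain $e$ on $X^*.$ The restriction of $e$ to $D^*$ is a cocycle, and its class $m\in H^2(D^*,\Z)$ has degree $2.$

Modulo $2$ the cochain $e$ is a cocycle on the whole of $X^*.$ So the image of $m$ in $H^2(D^*,\Z/2)$ is fixed by $\psi,$ and we can write
\[m-\psi m=2M,\qquad M\in H^2(D^*,\Z).\]
As $\deg\psi m=-2$ we have $\deg M=2.$ The class $m+\psi m$ has degree $0.$ It therefore comes from $H^2(X^*,\Z)$ and is fixed by $\psi.$ So $\psi^2m=m,$ which gives $2\psi M=-2M.$ This proves \eqref{M}.

Now transport $M$ along the loop. At each point $t$ of it let $D_t^+$ be the small resolution of $D_t$ on whose exceptional curve the transported class $M_t$ has degree $2.$ The ordinary double points $x\in D_t$ form a locally trivial analytic family, so locally on $V^\circ$ the spaces $D_t^+$ form a proper flat family. By \eqref{HO} and the exponential sequence, the classes $M_t$ come locally from a line bundle on the total space. Hence $\chi(D_t^+,M_t)$ is constant. At the end of the loop the class is $\psi M,$ and the resolution on which it has degree $2$ is $D^-.$ Thus
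\[\chi(D^+,M)=\chi(D^-,\psi M)=\chi(D^-,-M).\]
For the second equality we use \eqref{M} and the fact that on a projective scheme the Euler characteristic of a line bundle depends only on its numerical class \cite{Kl}. Lemma \ref{lem: flop} now gives $2\chi(D^+,M)=1,$ which is absurd.
\end{proof}

\section{Proof of Theorem \ref{thm: first}}\label{sect: first}
\begin{lem}\label{lem: V}
Let $x$ be an obstructed simple singularity. Then for some choice of coordinates and weights there is a subspace $V\subseteq H^0(X,L)$ of codimension $\le1$ such that every $s\in V$ has $v(s)>1/h.$
\end{lem}
\begin{proof}
Let $V_x$ be the space of sections vanishing at $x.$ It has codimension $\le1.$

Suppose that $x$ is of type $D$ or $E$ and take $w_1=w_2=\frac12.$ The other three weights are $\frac12,\frac{l-2}h,\frac2h$ for $D_l,$ where $h=2l-2$ and $l\ge4.$ They are $\frac12,\frac13,\frac14$ for $E_6,$ $\frac12,\frac13,\frac29$ for $E_7$ and $\frac12,\frac13,\frac15$ for $E_8,$ where $h=12,18,30$ respectively. All are greater than $1/h,$ so we can take $V=V_x.$

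Suppose that $x$ is of type $A_{h-1}$ with $h\ge3$ and take the weights $(\frac12,\frac12,\frac12,\frac12,\frac1h).$ Let $V\subseteq V_x$ consist of the sections whose linear part does not involve $x_5.$ These have $v(s)>1/h.$ If $V=V_x$ we are done. Otherwise any $s\in V_x\sm V$ defines a divisor with an ordinary double point at $x.$ Then $V_x=H^0(X,L)$ by Corollary \ref{cor: base}, and $V$ has codimension $1.$

Suppose finally that $h=2.$ By Theorem \ref{thm: parity again} the form $Q$ has rank $\le1.$ So its zero set $V\subseteq V_x$ is a linear subspace of codimension $\le1.$ If $V\ne V_x$ then $V_x=H^0(X,L)$ by Corollary \ref{cor: base}. In either case $V$ has codimension $\le1$ in $H^0(X,L).$ The linear parts of its members form a totally isotropic subspace of $\m/\m^2.$ After a linear change of coordinates preserving $g=x_1x_2+x_3x_4+x_5^2$ they are linear combinations of $x_1$ and $x_3.$ For the weights $(\frac35,\frac25,\frac35,\frac25,\frac12)$ every $s\in V$ then has $v(s)\ge\frac35>\frac12.$
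\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: first}]
Suppose that $x$ is obstructed and let $V$ be as in Lemma \ref{lem: V}. By \eqref{star} it is not degenerate at $x.$ This contradicts Proposition \ref{prop: weight}.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sect: main}
Let $X$ be a Fano $4$-fold and $\mathcal X\to S$ a representative of its semi-universal deformation. By Theorem \ref{thm: Ten} we may take $S$ to be a ball. We take it so small that all the fibres $X_t$ are Fano $4$-folds and that the family is versal at every point of $S.$

\begin{lem}\label{lem: open}
The points of $\mathcal X$ at which the fibre violates \eqref{star} form a closed subset.
\end{lem}
\begin{proof}
By the Kodaira vanishing theorem \cite{Fuj} the spaces $H^0(X_t,\omega_{X_t}^{-1})$ form a vector bundle on $S.$ If it has rank $0$ then \eqref{star} fails everywhere. Otherwise let $\mathcal P\to S$ be its bundle of hyperplanes. A subspace of a degenerate space is degenerate, so in \eqref{star} it is enough to consider hyperplanes. As $\mathcal P\to S$ is proper, we have only to show that the pairs $(y,V)\in\mathcal X\times_S\mathcal P$ with $V$ degenerate at $y$ form a closed set.

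The pairs for which $\Bs V$ has embedding dimension $\ge3$ at $y$ form a closed analytic subset. Condition (i) of Definition \ref{dfn: deg} says that its fibre over $V\in\mathcal P$ has dimension $\ge2$ at $y.$ This is a closed condition, because the local dimension of fibres is upper semi-continuous. The same argument applies to the zero scheme of each local section of the tautological bundle on $\mathcal P.$ So condition (ii) is locally an intersection of closed conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: Ten} and Lemma \ref{lem: simple} some fibre over $S$ has only simple singularities. Among such fibres choose $X_t$ for which the sum of the Milnor numbers is least. Suppose that a singular point $x\in X_t$ satisfies \eqref{star}. By Theorem \ref{thm: first} some first-order deformation of $X_t$ induces a generator of $T^1_x.$ By Theorem \ref{thm: Ten} it is tangent to a deformation over a disc.

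If $\tau$ is the coordinate of the disc, this deformation is defined near $x$ by $g+\tau u=0$ with $u$ a unit. So its total space is non-singular at $x,$ and for small $\tau\ne0$ its fibres are non-singular near $x.$ The other singular points deform to simple singularities, and the sum of their Milnor numbers does not increase. By versality these fibres occur over $S,$ contrary to the choice of $t.$ Hence every singular point of $X_t$ violates \eqref{star}. As $S$ may be taken arbitrarily small, this proves the first statement.

Suppose now that every singular point of $X$ satisfies \eqref{star}. The singular points of the fibres form a closed subset of $\mathcal X,$ and $\mathcal X\to S$ is proper. By Lemma \ref{lem: open} we can therefore take $S$ so small that all of them satisfy \eqref{star}. The fibre $X_t$ chosen above is then non-singular. So the singular fibres lie over a proper analytic subset of the ball $S,$ and a small disc in a general line through the origin of $S$ gives a smoothing of $X.$
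\end{proof}

\end{document}
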